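\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qu}[theorem]{Open problem}
\newtheorem{claim}{Claim}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\title{Counting and constructing minimally non-Ramsey size-linear graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A graph $G$ is Ramsey size-linear if $r(G,H)=O_G(e(H))$ whenever $H$ has no isolated vertices. Wigderson proved, non-constructively, that infinitely many graphs fail to be Ramsey size-linear although all of their proper subgraphs are. We strengthen this in two ways. First, the number of such graphs with at most $n$ vertices is $n^{\Theta(n)}$. Second, there is an explicit infinite family: take any wheel with at least four spokes and delete one spoke.
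\end{abstract}

The \emph{Ramsey number} $r(G,H)$ is the smallest $N$ for which every $N$-vertex graph either contains $G$ or has $H$ in its complement. For fixed $G$, one can ask how fast it grows with the number of edges of $H$. Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS} called $G$ \emph{Ramsey size-linear} if\footnote{We write $v(\cdot)$, $e(\cdot)$ and $\alpha(\cdot)$ for the number of vertices, the number of edges and the independence number. Logarithms are natural, and $x_+=\max\{x,0\}$.} $r(G,H)=O_G(e(H))$ for all $H$ without isolated vertices. They showed that connected graphs with $e(G)\leq v(G)+1$ have this property, and that graphs with $e(G)\geq 2v(G)-2\geq4$ do not. Between these bounds, further Ramsey size-linear graphs were found by Balister, Schelp, and Simonovits \cite{BSS} and by Brada\v c, Gishboliner, and Sudakov \cite{BGS}. For instance, the latter authors handled all subdivisions of $K_4$ with at least six vertices.

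Let us call $G$ \emph{minimal} if it is not Ramsey size-linear, but all of its proper subgraphs are. The graph $K_4$ is minimal, and Wigderson \cite{Wig}, answering a question from \cite{EFRS}, proved that there are infinitely many minimal graphs. He did so by passing to minimal subgraphs of graphs of larger and larger girth, which yields one new graph at each step. Our first result shows that there are superexponentially many, and determines their number up to the constant in the exponent.

\begin{theorem}\label{thm:count}
Let $f(n)$ be the number of non-isomorphic minimal graphs with at most $n$ vertices. There is a constant $c>0$ such that, for all large $n$,
\[
n^{cn}\leq f(n)\leq (22n)^n.
\]
The lower bound holds even for minimal graphs that are bipartite, have maximum degree at most $5$, and have girth at least $c\log n$.
\end{theorem}

Wigderson's argument does not identify any minimal graph, and he asked for an example other than $K_4$. Our second result makes his theorem fully explicit, with one example of every order greater than four. The \emph{wheel} $W_\ell$ consists of a cycle of length $\ell$ and a \emph{hub}, which is joined to the cycle by $\ell$ \emph{spokes}. Let $W_\ell^-$ be obtained from $W_\ell$ by deleting one spoke.

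\begin{theorem}\label{thm:wheel}
The graph $W_\ell^-$ is minimal for every $\ell\geq4$.
\end{theorem}

The first member of this family is $K_4$ with one edge subdivided, which was studied in \cite{EFRS,BSS,BGS}.

We begin with Theorem~\ref{thm:count}, whose proof rests on three lemmas.

\begin{lemma}[{\cite[Corollary 1]{EFRS}}]\label{lem:dense}
A graph $G$ with $v(G)\geq3$ and $e(G)\geq2v(G)-2$ is not Ramsey size-linear.
\end{lemma}

The second is a standard greedy embedding argument; see \cite[Section 2]{BGS}.

\begin{lemma}\label{lem:greedy}
Let $\kappa\geq1$ and let $H$ have no isolated vertices. Let $\Gamma$ be a graph with $N\geq10\kappa e(H)$ vertices and average degree $d$, whose complement does not contain $H$. Then for every $D\geq2d$, each independent set of vertices of degree at most $D$ has size less than $D/\kappa$. Moreover, $d\geq\sqrt{\kappa N}/4$.
\end{lemma}
\begin{proof}
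Clearly $d>0$. The set $X$ of vertices of degree at most $D$ has size at least $N/2$. Suppose that $I\subseteq X$ is independent and $|I|\geq D/\kappa$. We embed $H$ into the complement of $\Gamma[X]$ in order of decreasing degree, using $I$ for the first $|I|$ vertices. Every later vertex has degree at most $2e(H)/|I|$, so the number of forbidden images is at most $2e(H)D/|I|+v(H)\leq4\kappa e(H)<|X|$. Thus the embedding succeeds, a contradiction.

For $D=2d$, the set $X$ contains an independent set of size at least $\max\{1,N/(4d+2)\}$. Hence $d>1/2$ and $\kappa N<2d(4d+2)\leq16d^2$.
\end{proof}

The third lemma says that all sufficiently sparse bipartite graphs are Ramsey size-linear. It may be compared with the result of \cite{BSS} on graphs in which every cycle has four consecutive vertices of degree two. The proof is a form of dependent random choice \cite{FS}.

\begin{lemma}\label{lem:sparse}
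Let $G$ be a bipartite graph with no $4$-cycle, in which every non-empty subgraph $G'$ satisfies $e(G')<\frac{12}{11}v(G')$. Then $G$ is Ramsey size-linear.
\end{lemma}
\begin{proof}
Every non-empty subgraph $G'$ has a vertex of degree at most one, or a path of four vertices of degree two. Indeed, otherwise $G'$ arises from a multigraph with $a$ vertices and $b\geq3a/2$ edges by subdividing each edge at most three times. Then $e(G')-v(G')=b-a\geq b/3$ and $v(G')\leq a+3b\leq11b/3$, contrary to our assumption.

Let $h=v(G)$, let $\kappa$ be large in terms of $h$, and let $\Gamma$ be as in Lemma~\ref{lem:greedy}. We must find $G$ in $\Gamma$. Pass to a bipartite subgraph of minimum degree at least $\lambda=d/4\geq\sqrt{\kappa N}/16$, with parts $X,Y$, where $|X|\leq|Y|$. By averaging, some $y\in Y$ has at most $h|X|^2/|Y|\leq hN$ pairs of neighbors with fewer than $h$ common neighbors.

Start with $A=N(y)$ and $B=Y$. Call a pair in the current set $A$ \emph{bad} if it has fewer than $h$ common neighbors in the current set $B$. As long as possible, either delete from $B$ a vertex with fewer than $h$ neighbors in $A$, or delete from $A$ a vertex lying in at least $\lambda/10$ bad pairs. A deletion from $B$ creates at most $h^2$ bad pairs, so at most $2h^2N$ pairs are ever bad. Hence at most $20h^2N/\lambda\leq\lambda/2$ vertices are deleted from $A$, and at the end $|A|\geq\lambda/2$.

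Now every vertex has degree at least $h$ in the graph between $A$ and $B$. Also, any $a\in A$ and $b\in B$ can be joined in this graph by a path of length five. To build it, choose a neighbor $a'\in A$ of $b$, then a vertex $a''\in A$ forming a bad pair with neither $a$ nor $a'$, and then common neighbors of $a,a''$ and of $a',a''$. There are at least $h$ candidates at each step, so we can avoid all vertices used earlier. By the first paragraph and induction on the number of vertices, every subgraph of $G$ embeds with its two color classes in $A$ and $B$.
\end{proof}

We can now count minimal graphs. As in \cite{Wig}, we pass to a minimal subgraph of a graph of large girth. The difference is that our graph is random, and is very unlikely to contain any one given minimal graph.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A minimal graph is connected, since $r(G_1\sqcup G_2,H)\leq r(G_1,H)+r(G_2,H)$. If it has $v$ vertices, then it has at most $2v-2$ edges by Lemma~\ref{lem:dense}. There are at most $4^v$ choices for an unlabeled spanning tree, and at most $\sum_{j\leq v}\binom{v^2}{j}\leq(\mathrm ev)^v$ choices for the other edges. Thus $f(n)\leq n(4\mathrm en)^n\leq(22n)^n$.

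For the lower bound, let $N=\lfloor n/2\rfloor$, and let $\Gamma$ be the union of five independent uniformly random perfect matchings between two sets of size $N$. One matching contains $j\leq N$ prescribed edges with probability at most $(N-j)!/N!\leq(\mathrm e/N)^j$, so $\Gamma$ contains any $j$ prescribed edges with probability at most $(14/N)^j$. For $v\leq N/42$, the expected number of subgraphs with $v$ vertices and $j=\lceil12v/11\rceil$ edges is therefore at most
\[
\binom{2N}{v}\binom{v^2}{j}\Big(\frac{14}N\Big)^j\leq\Big(\frac{6N}v\Big)^v\Big(\frac{42v}N\Big)^{12v/11}\leq\Big(400\Big(\frac vN\Big)^{1/11}\Big)^v.
\]
With $\gamma=800^{-11}$, the sum of this over $1\leq v\leq\gamma N$ is $o(1)$. Next, the expected number of edges shared by two matchings is at most $10$, and the expected number of cycles of length at most $g=\frac1{10}\log N$ is at most $\sum_{j\leq g}28^j=o(N)$. So with probability at least $1/2$, the graph $\Gamma$ has a subgraph $G_0$ with at least $4N$ edges and girth more than $g$, in which every non-empty subgraph $G'$ with $e(G')\geq\frac{12}{11}v(G')$ has more than $\gamma N$ vertices.

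By Lemma~\ref{lem:dense}, such a $G_0$ contains a minimal graph $G$, and by Lemma~\ref{lem:sparse}, $G$ contains a subgraph $G'$ as above. Since $G$ is connected,
\[
e(G)-v(G)\geq e(G')-v(G')\geq\gamma N/11.
\]
On the other hand, a fixed minimal graph $G$ with $v(G)\leq 2N$ and $e(G)-v(G)\geq\gamma N/11$ appears in $\Gamma$ with probability at most
\[
(2N)^{v(G)}(14/N)^{e(G)}\leq2^{2N}14^{4N}N^{-\gamma N/11}.
\]
Hence at least $2^{-O(N)}N^{\gamma N/11}$ non-isomorphic graphs arise as $G$. All of them are bipartite, with maximum degree at most $5$ and girth more than $g$.
\end{proof}

We turn to Theorem~\ref{thm:wheel}. The proper subgraphs of $W_\ell^-$ are handled by the next lemma, whose case $\ell=5$ is contained in \cite{BGS}.

\begin{lemma}\label{lem:spokes}
For every $\ell\geq4$, deleting any two spokes from $W_\ell$ gives a Ramsey size-linear graph.
\end{lemma}
\begin{proof}
Let $\kappa$ be large in terms of $\ell$, and let $\Gamma$ be as in Lemma~\ref{lem:greedy}. Order its vertices by increasing degree, and put $w(x)=\deg(x)+2d$. Then $\sum_xw(x)=3dN$, and every independent set of vertices preceding $x$ has size less than $w(x)/\kappa$.

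For each $x$, consider the neighbors of $x$ which precede it. Discard those having fewer than $2\ell$ common neighbors with $x$. Among the rest, choose a maximal family $\cP_x$ of disjoint paths with $\ell-2$ vertices each. The discarded vertices induce a $2\ell$-colorable graph. The other uncovered vertices span no path on $\ell-2$ vertices, so they induce an $\ell$-colorable graph. Thus at most $3\ell w(x)/\kappa$ of these neighbors are uncovered, and
\begin{equation}\label{eq:paths}
\sum_x|\cP_x|\geq\frac1\ell\Big(\frac{dN}2-\frac{9\ell dN}\kappa\Big)\geq\frac{dN}{4\ell}.
\end{equation}

Suppose first that the deleted spokes are not consecutive. By \eqref{eq:paths} and convexity, there are at least $Nd^2/(64\ell^2)>2\ell N^2$ ways to choose a vertex $x$ and an unordered pair of paths $P,P'\in\cP_x$. A pair of vertices with at most $2\ell$ common neighbors has one vertex on each of $P,P'$ for at most $2\ell$ of these choices. So for some choice, every vertex of $P$ has more than $2\ell$ common neighbors with every vertex of $P'$. Take subpaths of $P$ and $P'$ of the required lengths, and join their ends through two new vertices. Together with the hub $x$, this is the desired graph.

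Now suppose that the deleted spokes are consecutive. It suffices to join the ends of some $P\in\cP_x$ by a path of length three whose interior avoids $V(P)\cup\{x\}$. By \eqref{eq:paths}, some vertex $y$ is the later end of at least $w(y)/(12\ell)$ of the paths. Call these paths $P_i\in\cP_{x_i}$, and let $u_i$ be the other end of $P_i$. The vertices $x_i$ are distinct, since the paths in one family are disjoint.

If some vertex $u$ equals $u_i$ for at least $\ell$ indices, choose two such indices $i\neq j$ with $x_j\notin V(P_i)$. The vertices $y$ and $x_j$ have a common neighbor $z\notin V(P_i)\cup\{x_i\}$, and $yzx_ju$ is the path we need. Otherwise, for each $i$ there are at most $\ell^2$ indices $j\neq i$ such that $\{x_j,u_j\}$ meets $V(P_i)\cup\{x_i\}$. We can therefore select at least $w(y)/(12\ell(2\ell^2+1))\geq w(y)/\kappa$ indices among which this never happens. The corresponding vertices $u_i$ are distinct and precede $y$, so two of them, say $u_i$ and $u_j$, are adjacent. Then $yx_ju_ju_i$ is the path we need.
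\end{proof}

It remains to show that $W_\ell^-$ itself is not Ramsey size-linear. It has one edge too few for Lemma~\ref{lem:dense}, so a different construction is required.

\begin{lemma}\label{lem:lower}
For every $\ell\geq4$ and all large $n$, we have $r(W_\ell^-,K_n)>n^2\log n$.
\end{lemma}

We build a graph from many copies of a small $W_\ell^-$-free graph $J$, in such a way that two vertices of one copy have no common neighbor outside it. To fit in enough copies, we overlay two random blown-up structures and delete from each the parts that conflict with the other. This idea is due to Hefty, Horn, King, and Pfender \cite{HHKP}; see also \cite{CJMPS}. The deletions will only matter inside neighborhoods, and there the edges of $J$ keep independent sets small.

We need two ingredients. The first is $J$, which is a sparse random geometric graph. Neighborhoods in related models were studied by Liu, Mohanty, Schramm, and Yang \cite{LMSY}. Write $a(J)=\sum_{v}\alpha(J[N(v)])$.

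\begin{lemma}\label{lem:seed}
For every $\ell\geq4$ and all large $t$, there is a $W_\ell^-$-free graph $J$ with $t^{O_\ell(1)}$ vertices and $e(J)>t\cdot a(J)$.
\end{lemma}
\begin{proof}
Let $h=\ell+1$, let $\rho>0$ be small in terms of $h$, and let $D$ be a large integer. Put $m=16^D$ and $\tau=\exp(\rho^{7/2}D)$, and define $p\leq4^{-D}$ by $mp^2=\tau\exp(-\rho^3D)$. Give $m$ vertices independent uniform labels in $\{\pm1\}^D$. Form $J_0$ by joining vertices with labels $x,y$ independently with probability $p\,w(x,y)$, where $w(x,y)=\prod_i(1+\rho x_iy_i)\leq2^D$. Then $\E e(J_0)=p\binom m2$.

Fix a vertex $v$, whose label we may assume is $(1,\dots,1)$. Call a label $y$ \emph{typical} if $\sum_iy_i\geq(\rho-\rho^2)D$. The label of a neighbor of $v$ has independent coordinates of mean $\rho$. By Hoeffding's inequality, the expected number of neighbors with atypical labels is at most $mp\exp(-\rho^4D/2)$.

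We have $w(x,y)=\langle\Phi(x),\Phi(y)\rangle$, where $\Phi(y)=\bigotimes_i(1,\sqrt\rho\,y_i)$. If $\xi$ is the $D$th tensor power of the unit vector $(1,\rho^{3/2})/\sqrt{1+\rho^3}$, then every typical $y$ satisfies
\[
\langle\Phi(y),\xi\rangle=\prod_i\frac{1+\rho^2y_i}{\sqrt{1+\rho^3}}\geq\exp\big((\rho^3/2-2\rho^4)D\big).
\]
Consider a set of $b=\lceil mp/\sqrt\tau\rceil\geq3^D$ vertices with typical labels. By Cauchy--Schwarz, the sum of $w$ over all ordered pairs in this set is at least $b^2\exp((\rho^3-4\rho^4)D)$, and the diagonal contributes at most $b2^D$. Given the labels, the set is therefore independent with probability at most
\[
\exp\big(-\tfrac14b\sqrt\tau\exp(-4\rho^4D)\big)\leq m^{-2b}.
\]
A union bound gives $\E\alpha(J_0[N(v)])\leq b+1+mp\exp(-\rho^4D/2)$. Hence $\E a(J_0)\leq m^2p\exp(-\Omega(D))$.

Fix an edge $xy$ of $W=W_\ell^-$, and let $W'$ be obtained by adding a new vertex adjacent to $x$ and $y$. Each $F\in\{W,W'\}$ has $2v(F)-3$ edges and $v(F)-3$ triangles. Expanding the product over the edges of $F$, each coordinate contributes the factor $\sum\rho^{|E'|}$, summed over the sets $E'\subseteq E(F)$ in which all degrees are even. So the number $\#F$ of labeled copies of $F$ in $J_0$ satisfies
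\begin{align*}
\E\#F&\leq m^2p\,(mp^2)^{v(F)-2}\big(1+(v(F)-3)\rho^3+4^h\rho^4\big)^D\\
&\leq m^2p\exp\big((-\rho^3+h\rho^{7/2}+4^h\rho^4)D\big)=m^2p\exp(-\Omega(D)).
\end{align*}
Obtain $J$ by deleting the image of $xy$ from every labeled copy of $W$. Deleting an edge raises $a(\cdot)$ by at most the number of triangles containing it, so $a(J)\leq a(J_0)+h\#W+\#W'$. Also $e(J)\geq e(J_0)-\#W$. Thus $\E[e(J)-t\cdot a(J)]>0$ for some $D=O_\ell(\log t)$.
\end{proof}

The second ingredient is a packing in the style of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{lem:RS}
Let $q>m$ be a prime, let $X=\F_q^3$, and let $Z\subseteq X$ have no three collinear points. For $u\in X^k$ and $w\in Z^k$, call $\{(i,u+iw):i\in[m]\}$ a \emph{transversal} of $[m]\times X^k$. Then each point lies in $|Z|^k$ transversals, and two points lie in at most one. If every two of three points lie in a transversal, then all three lie in the same one.
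\end{lemma}
\begin{proof}
The first two statements are immediate. Three points as in the last statement have distinct first coordinates $i_1,i_2,i_3$, and yield $w_1,w_2,w_3\in Z^k$ with $(i_1-i_2)w_1+(i_2-i_3)w_2+(i_3-i_1)w_3=0$. The coefficients are non-zero and sum to zero. In each of the $k$ coordinates, the three entries are thus either all equal, or distinct and collinear. Hence $w_1=w_2=w_3$.
\end{proof}

We also use the Chernoff bound in the following form. If $Y$ is a sum of independent random variables with values in $[0,B]$, then
\begin{equation}\label{eq:chernoff}
\Pr(Y\geq y)\leq2^{-y/B}\qquad\text{for all }y\geq6\,\E Y.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $\ell$ and let $n\to\infty$. Put $L=\lceil\log n\rceil$ and $t=L^{40}$. Take $J$ from Lemma~\ref{lem:seed}, with vertex set $[m]$, so that $3\leq m\leq L^{O(1)}$. Let $k=\lceil(\log\log n)^2\rceil$, and let $q$ be a prime between $\exp(k^2)$ and $2\exp(k^2)$. If $\nu\in\F_q$ is a non-square, the $q^2$ points $(a,b,a^2-\nu b^2)$ of $X=\F_q^3$ include no three collinear ones. Let $Z$ consist of $z=\lceil2q^{3/2}\rceil$ of them. Set
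\begin{gather*}
\eta=z/q^3,\qquad\delta=\eta^k,\qquad s=q^{3k},\qquad M=\lceil n^2\log n/s\rceil,\qquad N=sM,\\
R=\Big\lceil\frac{L^{26}M^2}{2e(J)\delta n}\Big\rceil,\qquad\Delta=\frac{Rm^2}M,\qquad d=\frac{2Re(J)s\delta}M.
\end{gather*}
Note that $L^{O(1)}=2^{o(k)}$, $L^{O(k)}=q^{o(1)}$, $k=L^{o(1)}$ and $s=n^{o(1)}$. Since $s\delta=z^k$ and $s\delta^2\geq4^k$, we have
\begin{equation}\label{eq:par}
n^{1-o(1)}\leq\Delta\leq3^{-k}n,\qquad\Delta^2\leq3^{-k}M,\qquad d\leq2nL^{27}.
\end{equation}

Let $V$ be a set of $N$ vertices. Fix two partitions of $V$, into $M$ \emph{red cells} and into $M$ \emph{blue cells}, all of size $s$, such that every $n$-set meets at least $n/4$ cells of one of the two colors. A random pair of partitions works. Indeed, given $\lfloor n/4\rfloor$ cells of each color, the two unions share at least $n$ vertices with probability at most $\binom{ns}n(ns/N)^n=n^{-(1-o(1))n}$, and there are only $n^{(1/2+o(1))n}$ choices of these cells. Identify every cell with $X^k$.

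We do the following independently for the two colors. A \emph{block} consists of $m$ independent uniformly random cells $C_1,\dots,C_m$ of that color, and independent uniformly random permutations $\sigma_{i,j}$ of $X$, for $i\in[m]$ and $j\in[k]$. We say that $C_i$ occupies \emph{position} $i$. The block maps $[m]\times X^k$ to $V$ by sending $(i,x_1,\dots,x_k)$ to the vertex $(\sigma_{i,1}(x_1),\dots,\sigma_{i,k}(x_k))$ of $C_i$.

Sample $R$ independent blocks, and accept or reject them in order, as follows. For a cell $C$, let $S(C)$ be the union of the other cells that share an accepted block with $C$. Cells $C,C'$ are \emph{near} if $C=C'$ or $S(C)\cap S(C')\neq\varnothing$. A block is accepted if no two of its positions hold cells that are near at that moment. Thus two cells share at most one accepted block, and three cells which pairwise share accepted blocks all lie in the same one. Let $T(C)\subseteq S(C)$ be the union of those cells whose position in the shared block is adjacent in $J$ to that of $C$.

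The image of a transversal under an accepted block carries a copy of $J$, in which the vertex in $C_i$ plays the role of $i$. We call this copy a \emph{piece}. The \emph{red graph} is the union of the red pieces. Two distinct vertices are \emph{red-closed through} a third vertex $x$ if $x$ is adjacent to one of them in the red graph and shares a red piece with the other. In that case they lie in near red cells. If there is no such $x$, they are \emph{red-open}. The same terms apply to blue. A piece \emph{survives} if no two of its vertices are closed in the other color. Let $\Gamma$ be the graph on $V$ formed by all surviving pieces.

We first check that $\Gamma$ is $W_\ell^-$-free. Let $a,b$ be two vertices of a surviving piece $P$, and let $xa,xb$ be edges of surviving pieces $P_a,P_b$. Suppose that exactly one of $P,P_a,P_b$ is blue. If it is $P$, then $a,b$ are red-closed through $x$. If it is $P_b$, then $x,b$ are red-closed through $a$, and similarly for $P_a$. In each case the blue piece would not survive. The same holds with the colors exchanged, so all three pieces have one color. They then come from a single block, and $P=P_a=P_b$ by Lemma~\ref{lem:RS}. Now $W_\ell^-$ can be built from an edge by repeatedly adding a vertex of degree two. So any copy of it in $\Gamma$ is a subgraph of one piece, contradicting the choice of $J$.

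It remains to show that $\alpha(\Gamma)<n$ with high probability. For a set $\cA$ of cells, let $b_\cA(C)$ be the number of accepted blocks that contain $C$ and a cell of $\cA$. Call a sequence of blocks of one color \emph{sparse} if
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item every cell occupies at most $6\Delta/m$ positions in total;
\item for every set of at most $n$ cells, at most $n^{3/2}$ blocks have two positions occupied by this set;
\item every set $\cA$ of at most $L^{100}$ cells satisfies $\sum_{C\notin\cA}(b_\cA(C)-1)_+\leq L|\cA|$.
\end{enumerate}
Every initial segment of a sparse sequence is sparse. By (i) and \eqref{eq:par}, each $S(C)$ then consists of at most $6\Delta$ cells, and each cell is near at most $1+36\Delta^2\leq2^{-k}M$ cells. By (iii) with $\cA=\{C,C'\}$,
\begin{equation}\label{eq:codeg}
|S(C)\cap S(C')|\leq(m+2L)s=n^{o(1)}\qquad\text{for }C\neq C'.
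\end{equation}

\begin{claim}\label{cl:sparse}
With high probability, both sequences of blocks are sparse.
\end{claim}
\begin{proof}
The counts in (i) and (ii) are binomial, with means $\Delta/m$ and at most $Rm^2(n/M)^2=n^{1+o(1)}$, respectively. So both properties follow from \eqref{eq:chernoff} and a union bound. For (iii), fix a non-empty $\cA$ and reveal which positions it occupies. Unless (i) fails, the blocks meeting $\cA$ have at most $Q=6\Delta|\cA|$ other positions, and these hold independent uniform cells outside $\cA$. The sum in (iii) is at most the number of these positions that repeat the cell of an earlier one. At least $L|\cA|$ repeats occur with probability at most $(2Q^2/M)^{L|\cA|}\leq n^{-4|\cA|}$, by \eqref{eq:par}. As $M\leq n^3$, a union bound finishes the proof.
\end{proof}

Call $U\subseteq V$ \emph{large} if $n/L^{10}\leq|U|\leq n$. From now on, pairs in $U$ are counted as ordered pairs.

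\begin{claim}\label{cl:pairs}
Consider a sparse sequence of blocks, a large set $U$, and $L^{-50}\leq\varepsilon\leq1$. For every cell $C$, let $T'(C)\subseteq S(C)$ satisfy $|T'(C)\cap U|\leq\varepsilon|U|$. Then at most $25\varepsilon L|U|^2$ pairs in $U$ belong to $\bigcup_CT'(C)\times S(C)$.
\end{claim}
\begin{proof}
Sample $g=\lceil L/\varepsilon\rceil$ independent uniform vertices of $U$, and let $\cA$ be the set of their cells. By (ii), at most $n^{3/2+o(1)}$ pairs in $U$ lie in one cell or in cells that share a block. Together with \eqref{eq:chernoff}, this shows that with probability at least $1-n^{-1/3}$, no two samples form such a pair and every $T'(C)$ contains at most $12L$ samples. In this case $S(C)$ contains $b_\cA(C)$ samples if $C\notin\cA$, and none if $C\in\cA$. The number of pairs of distinct samples in our union is then at most $12L\sum_{C\notin\cA}(b_\cA(C)-1)_+\leq12L^2g$. Taking expectations, the proportion of pairs in $U$ that lie in the union is at most $12L^2/(g-1)+n^{-1/3}\leq25\varepsilon L$.
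\end{proof}

The next three claims also hold with the colors exchanged.

\begin{claim}\label{cl:hit}
With high probability, $\Gamma$ has an edge inside every large set $U$ whose vertices lie in distinct blue cells and which has at least $L^{-4}|U|^2$ red-open pairs.
\end{claim}
\begin{proof}
Condition on a sparse red sequence, fix $U$, and reveal the blue blocks one at a time. Suppose that those revealed so far form a sparse sequence. For every blue cell $C$ we have $|S(C)\cap U|\leq6\Delta\leq L^{-50}|U|$. By Claim~\ref{cl:pairs} with $T'=S$, at least $\frac12L^{-4}|U|^2$ pairs $(a,b)$ in $U$ are red-open and lie in blue cells which are not yet near.

Fix such a pair and an edge $ii'$ of $J$, with $i<i'$. With probability $\delta/M^2$, the next block maps some transversal so that $a$ and $b$ play the roles of $i$ and $i'$. Given this, the other $m-2$ vertices of the image are independent and uniform in $V$. With probability at least $1-mn/M-2m^22^{-k}\geq1/2$, none of their blue cells meets $U$, and no two vertices of the image, except possibly $a$ and $b$, lie in near cells of either color. Then the block is accepted, the piece survives, and $ab\in E(\Gamma)$.

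These events are disjoint for different $(a,b,i,i')$, since in each of them the two positions whose cells meet $U$ determine $(a,b,i,i')$. Hence the probability that the whole blue sequence is sparse and $U$ is independent is at most
\[
\exp\Big(-R\cdot e(J)\cdot\frac{|U|^2}{2L^4}\cdot\frac\delta{2M^2}\Big)\leq\exp(-nL^2/8).
\]
There are only $\exp(O(nL))$ choices for $U$, so we are done by Claim~\ref{cl:sparse}.
\end{proof}

\begin{claim}\label{cl:helly}
With high probability, the following holds in the red graph, for every red cell $C$ and every large $U\subseteq T(C)$. If all but at most $L^{-3}|U|^2$ pairs in $U$ have a common neighbor in $C$, then some vertex of $C$ is adjacent to at least half of $U$.
\end{claim}
\begin{proof}
A \emph{box} is a product of $k$ subsets of $X$ of size $z$. The neighborhood in $C$ of a vertex $a\in T(C)$ is a box $F(a)=F_1(a)\times\dots\times F_k(a)$. Explicitly, if $C$ has position $i$ in the relevant block and $a$ is the image of $(i',x)$, then $F_j(a)=\sigma_{i,j}(x_j+(i-i')Z)$. For fixed $i,i',x$, this formula defines a uniformly random box.

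Let $\cE$ be a family making up a proportion $\mu(\cE)$ of all boxes. Count the boxes in $\cE$ given by this formula over all $R$ blocks, accepted or not, all positions $i$ occupied by $C$, all $i'\in N_J(i)$ and all $x\in X^k$. The blocks contribute independently, each at most $m^2s$, and the total has mean $d\mu(\cE)/\delta$. By \eqref{eq:chernoff}, with probability $1-\exp(-n^{1/2-o(1)})$,
\begin{equation}\label{eq:boxes}
|\{a\in T(C):F(a)\in\cE\}|\leq6d\mu(\cE)/\delta+\sqrt n.
\end{equation}
We use two kinds of families: the boxes whose $j$th factor shares at least $L$ points with a given $z$-set, and the boxes meeting each of $L$ given boxes. There are $\exp(n^{o(1)})$ such families, so we may assume \eqref{eq:boxes} for all of them and all $C$. A family of the first kind has $\mu(\cE)\leq(z\eta)^L/L!\leq n^{-2}$, so for it the right side of \eqref{eq:boxes} is at most $2\sqrt n$.

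Let $U$ be as in the claim. It suffices to find, for each $j\in[k]$, a point of $X$ which lies in $F_j(a)$ for all but at most $|U|/(2k)$ vertices $a\in U$. Suppose that there is no such point for $j=j_0$. In the spirit of Kleitman and Winston \cite{KW}, we use a small sample to trap much of $U$ in a set that is too small. Choose $a_1,\dots,a_L\in U$ independently and uniformly. With probability $1-o(1)$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|F_j(a_i)\cap F_j(a_{i'})|\leq L$ for all $j$ and all $i\neq i'$;
\item every point of $X$ is missed by at least $L/(4k)$ of the sets $F_{j_0}(a_i)$;
\item for at least half of the vertices $b\in U$, the box $F(b)$ meets every $F(a_i)$.
\end{enumerate}
Indeed, (a) fails with probability at most $2kL^2\sqrt n/|U|$ by the previous paragraph, (b) with probability at most $q^3\exp(-L/(16k))$ by the lower-tail Chernoff bound, and (c) with probability at most $2L^{-2}$ by Markov's inequality. Fix such a sample, and let $\cE$ be the family of boxes meeting every $F(a_i)$.

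We have $\mu(\cE)=\prod_j\mu_j$, where $\mu_j$ is the probability that a uniformly random $z$-set $F\subseteq X$ meets all of the sets $A_i=F_j(a_i)$. Let $Y$ be the set of points lying in at least two $A_i$, so that $|Y|\leq L^3$ by (a). The sets $A_i\setminus Y$ are disjoint. Given the intersections of $F$ with some of them, $F$ misses another one with probability at least $(1-z/(q^3-(L+1)z))^z\geq\exp(-5)$. So $F$ meets $g$ prescribed ones with probability at most $\theta^g$, where $\theta=1-\exp(-5)$. It follows that
\[
\mu_j\leq L^3\eta+\theta^L\leq2L^3\eta.
\]
If $F$ meets all $A_i$ and $F\cap Y=\{y\}$, then $F$ meets $A_i\setminus Y$ whenever $y\notin A_i$. Therefore (b) gives the stronger bound
\[
\mu_{j_0}\leq(L^3\eta)^2+(L^3+1)\theta^{L/(4k)}\leq2L^6\eta^2.
\]
Thus $\mu(\cE)\leq(2L^3)^{k+1}\eta\delta=q^{-3/2+o(1)}\delta$. Now (c), \eqref{eq:par} and \eqref{eq:boxes} give $|U|\leq nq^{-3/2+o(1)}$, which is impossible since $U$ is large.
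\end{proof}

\begin{claim}\label{cl:star}
With high probability, no independent set of $\Gamma$ contains more than $n/L^{10}$ neighbors of a single vertex in the red graph.
\end{claim}
\begin{proof}
Condition on a sparse blue sequence, and fix a vertex $x$. Consider a red block, accepted or not, in which the cell of $x$ has position $i$. In the images of $z^k$ transversals, $x$ plays the role of $i$. Give such an image weight $m$ if two of its vertices lie in near blue cells, and weight $\alpha(J[N(i)])$ otherwise. A piece of the latter kind survives. So the total weight, over all blocks and positions, bounds the number of red neighbors of $x$ in any independent set of $\Gamma$.

The other $m-1$ vertices of each image are independent and uniform in $V$, so the first case has probability at most $m^22^{-k}$. The expected total weight is thus at most
\[
\frac RMz^k\big(a(J)+m^42^{-k}\big)\leq\frac RMs\delta\cdot\frac{2e(J)}t=\frac dt\leq\frac{2n}{L^{13}}.
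\]
The blocks contribute independently, each at most $m^2s$. The claim follows from \eqref{eq:chernoff} and a union bound over $x$.
\end{proof}

Fix an outcome for which all of the claims hold, and suppose that $\Gamma$ has an independent set of size $n$. Exchanging the colors if necessary, it has a subset $U$ of at least $n/4$ vertices in distinct blue cells. By Claim~\ref{cl:hit}, all but $o(|U|^2)$ pairs in $U$ are red-closed. A pair that is red-closed through a vertex of a red cell $C$ belongs to $T(C)\times S(C)$ in at least one of its two orders. So Claim~\ref{cl:pairs}, with $T'=T$ and $\varepsilon=L^{-2}$, shows that for some red cell $C$ the set $U'=U\cap T(C)$ has size greater than $|U|/L^2\geq n/L^3$.

By \eqref{eq:codeg}, we may apply Claim~\ref{cl:pairs} to $U'$ with $\varepsilon=L^{-50}$, taking $T'(C)=\varnothing$ and $T'(C')=T(C')$ for $C'\neq C$. Hence at most $50L^{-49}|U'|^2$ pairs in $U'$ are red-closed through a vertex outside $C$. By Claim~\ref{cl:hit}, fewer than $L^{-4}|U'|^2$ are red-open. So all but at most $L^{-3}|U'|^2$ pairs in $U'$ are red-closed through a vertex of $C$. Since $U'\subseteq T(C)$ and two cells share at most one accepted block, this vertex is adjacent in the red graph to both members of the pair. Claim~\ref{cl:helly} now gives a vertex with at least $n/(2L^3)$ red neighbors in $U'$, contradicting Claim~\ref{cl:star}.

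Thus $\Gamma$ is a $W_\ell^-$-free graph with $N\geq n^2\log n$ vertices and $\alpha(\Gamma)<n$.
\end{proof}

Our second theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:wheel}]
Since $e(K_n)<n^2$, Lemma~\ref{lem:lower} shows that $W_\ell^-$ is not Ramsey size-linear. A proper subgraph of $W_\ell^-$ misses a second spoke or an edge of the cycle. In the first case, it is Ramsey size-linear by Lemma~\ref{lem:spokes}. In the second, it is contained in $W_{\ell+2}$ with two consecutive spokes deleted, and Lemma~\ref{lem:spokes} applies again.
\end{proof}

Two gaps remain. The constant $c$ in Theorem~\ref{thm:count} is very small, whereas the upper bound is $n^{(1+o(1))n}$. Also, the bipartite graphs counted there are not explicit, and the proof of Theorem~\ref{thm:wheel} depends on triangles.

\begin{qu}
Determine the asymptotics of $\log f(n)$, and exhibit a bipartite minimal graph.
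\end{qu}

A natural candidate is $K_{3,3}$. Deleting any edge from it leaves a subdivision of $K_4$ on six vertices, so by \cite{BGS} it is either Ramsey size-linear or minimal.

\end{document}
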